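# Freeze-out of the entanglement entropy of interacting fermions in a 1D driven harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice calculations for two and three fermions have shown that a parametric resonance of the trap is visible in the spatial entanglement entropy. We determine the late-time form of that signal in the continuum, for any particle number and any attractive or repulsive contact interaction. We prove that at resonance the entanglement spectrum of a region that follows the size of the cloud freezes, so that the scaling law of the ideal gas re-emerges at finite coupling. The entropy of a fixed region decays, apart from ever narrower spikes, and we find the exact order of its time average. The decay exponent equals the classical Floquet exponent at every point of the stability diagram. The interaction enters the amplitude, which we compute to first order for two particles.

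## 1 Introduction

Periodic driving is usually expected to heat an interacting quantum system until its parts look thermal, and entanglement is the means by which a pure state can do so [1]. Parametric resonance is an extreme case, since it supplies energy at an exponential rate. In quadratic bosonic systems it makes the entanglement between modes grow linearly in time [2]. For trapped atoms one may therefore ask, "How much entanglement does a resonantly driven gas build up between regions of space, and what do the interactions change?"

In this work we answer that question for the model studied by McKenney, Porter, and Drut [3]. It consists of $N=N_\uparrow+N_\downarrow$ spin-1/2 fermions with Hamiltonian

$$H(t)=\sum_{i=1}^N\frac{p_i^2+\omega^2(t)x_i^2}{2}+V,\qquad V=-g\sum_{(ij)}\delta(x_i-x_j),\tag{1}$$

where $(ij)$ runs over pairs of opposite spin, $\omega^2(t)=1+\alpha\sin(t/T)$, and $\hbar=m=\omega_0=1$.

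Reference [3] treated 1+1 and 2+1 particles numerically, following the two-body study of Ref. [4]. It found that the second Rényi entropy of a small central region becomes irregular and changes by a large factor at resonance. It also reported an increase with time, which it tentatively attributed to a numerical loss of unitarity.

Exact results are known in the scale-invariant limits. For free fermions and impenetrable bosons prepared in the ground state, the entropies of an interval $A$ obey

$$S_n(A,t)=S_n\big(A/b(t),0\big),\tag{2}$$

where $b$ is a classical scale factor [5,6]. The corresponding entanglement Hamiltonian was obtained recently [7]. A finite coupling breaks scale invariance [4,8]: the transformation behind Eq. (2) turns $g$ into $g\,b(t)$, which is unbounded at resonance. Reference [4] left the rigorous analysis of that regime open. Scattering theory for a related instability exists for one particle in an external potential [9], but does not address entanglement.

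Here we prove an asymptotic version of Eq. (2) for every $N$ and every real $g$, and we derive the decay law of the quantity studied in Ref. [3]. The proofs hold whether or not bound clusters survive the driving. We first collect the necessary tools and then state the results in Sec. 2.

Throughout, $c$ and $C$ are positive constants. They may depend on $N,g,\alpha,T$, the initial state, and the Rényi index, but not on time or on any regulator. We write $X\asymp X'$ for $cX'\le X\le CX'$.

### 1.1 Entropy of entanglement and Schmidt coefficients

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced density matrix $\rho_A$ of a region $A$, and let $\mathbf s=(\sqrt{\lambda_k})$ be the Schmidt coefficients. The Rényi and von Neumann entropies are

$$S_n=\frac{1}{1-n}\ln\sum_k\lambda_k^n,\qquad S_1=\sum_k h(\lambda_k),\qquad h(x)=-x\ln x,\tag{3}$$

and $S_n$ is nonincreasing in $n$. We need four further properties.

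First, for $I\subset\{1,\dots,N\}$ let $\Pi_I$ project on configurations in which exactly the particles in $I$ lie in $A$. The matrix $\rho_A$ is block diagonal in the numbers $k_\uparrow,k_\downarrow$ of particles in $A$. The Schmidt coefficients of a block are the singular values of the kernel $(\Pi_I\Psi)(x_I;x_{\bar I})$, for any one $I$ with those numbers, multiplied by $[\binom{N_\uparrow}{k_\uparrow}\binom{N_\downarrow}{k_\downarrow}]^{1/2}$. The $\ell^2$ distance between the ordered singular values of two kernels is at most their $L^2$ distance [10]. For two states and two regions, therefore,

$$\|\mathbf s'-\mathbf s\|_2\le C\max_I\big\|\Pi_I'\Psi'-W_I\,\Pi_I\Psi\big\|,\tag{4}$$

where $W_I$ is any product of a unitary acting on $x_I$ and a unitary acting on $x_{\bar I}$.

Second, we say that a state has finite energy if $K^2=\sum_i\langle p_i^2+x_i^2\rangle$ is finite. Before applying $\Pi_I$, project the variables $x_I$ on oscillator states with $\sum_{i\in I}(p_i^2+x_i^2)\le E$. For $E\ge1$ this gives a kernel of rank at most $E^N$, with squared error at most $K^2/E$. Hence, for every region,

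$$\sum_{k>r}\lambda_k\le CK^2r^{-1/N}.\tag{5}$$

Third, set $\gamma=1-1/(24N)$. A tail bound $\sum_{k>r}\lambda_k\le Mr^{-1/(12N)}$ with $M\ge1$ implies $\lambda_k\le CMk^{-1-1/(12N)}$, and thus $\sum_k\lambda_k^\gamma\le CM$. If two spectra have $\sum\lambda_k^\gamma\le Z$, $\sum\lambda_k'^\gamma\le Z$, and $D=\sum|\lambda_k-\lambda_k'|\le1/2$, then

$$S_1\le\frac{\ln Z}{1-\gamma},\qquad |S_1-S_1'|\le\frac{D}{1-\gamma}\ln\frac{2Z}{D}.\tag{6}$$

The first inequality is $S_1\le S_\gamma$ and needs no condition on $D$. For the second, put $d_k=|\lambda_k-\lambda_k'|$ and use $|h(\lambda_k)-h(\lambda_k')|\le h(d_k)$ [11]. Then apply Jensen's inequality to $\sum_k(d_k/D)\ln d_k^{\gamma-1}$. By Eq. (5), we may always take $Z=CK^2$.

Fourth, let $q$ be the probability that $A$ contains at least one particle. The vacuum is an eigenvector of $\rho_A$ with eigenvalue $1-q$, and the other eigenvalues sum to $q$. For $n>1$ this gives

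$$\min(q,1-q)\le S_n\le-\frac{n}{n-1}\ln(1-q),\qquad S_1\ge h(q)+h(1-q).\tag{7}$$

### 1.2 Classical motion, scales

The classical equation of motion is

$$\ddot w+\omega^2(t)\,w=0.\tag{8}$$

The scale factor is $b=|\xi|$, where $\xi$ is the solution with $\xi(0)=1$ and $\dot\xi(0)=i$. The Floquet exponent $\mu(\alpha,T)\ge0$ is the largest exponential growth rate of a solution, and resonance means $\mu>0$.

Since $\int^t\omega^2\,dt'\to\infty$, every real solution has infinitely many zeros [12]. By periodicity and Sturm's separation theorem, the gaps between consecutive zeros have a common bound $\tau_*$. We write $T_0=2\pi T$ for the driving period and fix any $\tau\ge\max(T_0,1+\tau_*)$.

At resonance there are real solutions

$$u=e^{\mu t}u_0(t),\qquad v=e^{-\mu t}v_0(t),\qquad u\dot v-\dot uv=1,\tag{9}$$

with $u_0,v_0$ periodic or antiperiodic under $t\to t+T_0$. We normalize $u$ so that $\xi=e^{i\phi}u+\zeta v$ with real $\phi$. Then $\big|b-|u|\big|\le Ce^{-\mu t}$. The zeros of $u$, at which the cloud refocuses, are simple, so

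$$\big|\{t'\in[t,t+\tau]:|u(t')|\le y\}\big|\asymp\min(1,\,ye^{-\mu t}).\tag{10}$$

By stroboscopic times we mean $t_k=t_0+kT_0$, with $0\le t_0<T_0$ and $u(t_0)\neq0$.

The center of mass $R=\sum_ix_i/N$ separates for every $g$ [13]. If the initial state is a ground state of $H(0)$, then $R$ remains statistically independent of the relative coordinates $r_i=x_i-R$. Its probability density is [14]

$$\frac1b\,G(R/b),\qquad G(y)=\sqrt{N/\pi}\;e^{-Ny^2}.\tag{11}$$

### 1.3 Analytic method, regularization

We regularize the interaction by replacing $\delta$ with $\delta_\eta(x)=\varphi(x/\eta)/\eta$, where $0<\eta\le1$. The function $\varphi\ge0$ is smooth, even, supported in $[-1,1]$, and of unit integral. The resulting interaction and propagator are $V_\eta$ and $U_\eta$. Calculations are done for Schwartz initial data, and the bounds extend to finite-energy data by density.

**Growth of moments.** For a real solution $w$ of Eq. (8), the operators $L_i=wp_i-\dot wx_i$ are conserved when $g=0$ [15]. At finite $g$ we control $m^2=\sum_i\|L_i\Psi\|^2$ by a version of the pseudoconformal identity [16]. The Heisenberg equation $\dot L_i=-w\,\partial_iV_\eta$ gives

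$$\frac{d}{dt}\Big[\frac{m^2}{2}+w^2\langle V_\eta\rangle\Big]=w\dot w\,\Big\langle2V_\eta+\sum_ix_i\partial_iV_\eta\Big\rangle .$$

If $L$ and $X$ are linear in positions and momenta with $i[L,X]=w$, then commuting $L$ with a primitive of a real function $f\in L^1$ shows that

$$|w\langle f(X)\rangle|\le2\|f\|_1\,\|L\Psi\|.\tag{12}$$

We apply this with $X=x_i-x_j$ and $f=\delta_\eta$ or $x\delta_\eta'$, whose $L^1$ norms do not depend on $\eta$. Thus $|w^2\langle V_\eta\rangle|\le C|w|m$, and the right-hand side of the identity is bounded by $C|\dot w|m$.

Let $m_*$ be the maximum of $m$ on $[t_a,t_b]$, and let $\Omega=|w(t_a)|+\int_{t_a}^{t_b}|\dot w|\,dt$. Integration gives $m_*^2\le m(t_a)^2+C\Omega m_*$, so

$$m(t_b)\le m(t_a)+C\Big(|w(t_a)|+\int_{t_a}^{t_b}|\dot w|\,dt\Big).\tag{13}$$

At resonance we use the canonical pairs

$$Y_i=\dot vx_i-vp_i,\qquad P_i=up_i-\dot ux_i,\qquad [Y_i,P_j]=i\delta_{ij},$$

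for which $x_i=uY_i+vP_i$ and $p_i=\dot uY_i+\dot vP_i$. Equation (13) yields

$$\|Y_i\Psi\|\le C,\quad\|P_i\Psi\|\le Ce^{\mu t},\quad\|x_i\Psi\|\le C(1+|u|),\quad K\le Ce^{\mu t}.\tag{14}$$

When $\mu=0$ we can choose solutions of unit Wronskian with $v,\dot v$ bounded and $u,\dot u=O(1+t)$. The same argument then gives

$$K\le C(1+t)^2.\tag{15}$$

**Removal of the regulator.** The propagator $U$ of Eq. (1) satisfies

$$\|U(t_b,t_a)-U_\eta(t_b,t_a)\|\le C|g|\,\eta^{1/4},\qquad0\le t_b-t_a\le\tau,\tag{16}$$

with $C$ uniform for bounded $g$. Because this is an operator norm, the error does not grow as the gas heats. The proof uses Kato's smoothing method [17] and a dyadic decomposition as in Ref. [18]; see Ref. [19] for related resolvent estimates.

Errors add over consecutive time steps, so it suffices to treat a short interval $\Delta=[t_a,t_b]$. For a pair $(ij)$, let $\Gamma^a\psi\in L^2(\Delta\times\mathbb R^{N-1})$ be the restriction of the noninteracting solution $U^{(0)}(t,t_a)\psi$ to the plane $x_i-x_j=a$. Without interactions this coordinate separates, with kernel [14]

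$$\mathcal G(a,t;a',t')=(4\pi i\beta)^{-1/2}\exp\frac{i(\beta_1a^2-2aa'+\beta_2a'^2)}{4\beta},$$

where $|\beta|\asymp|t-t'|$ and $\beta_1,\beta_2$ are real and bounded.

The time kernel of $\Gamma^a\Gamma^{a'\dagger}$ is $\mathcal G$ times a unitary operator independent of $a,a'$. Its norm is at most $C|t-t'|^{-1/2}$. For $(\Gamma^a-\Gamma^0)(\Gamma^a-\Gamma^0)^\dagger$ the corresponding bound is

$$C|t-t'|^{-1/2}\min\big(1,a^2/|t-t'|\big)\le C|a|^{1/2}|t-t'|^{-3/4}.$$

Schur's test then gives, on every subinterval $\Delta'$,

$$\|1_{\Delta'}\Gamma^a\|\le C|\Delta'|^{1/4},\qquad\|1_{\Delta'}(\Gamma^a-\Gamma^0)\|\le C|a|^{1/4}|\Delta'|^{1/8}.\tag{17}$$

Let $\Gamma_\eta$ collect the maps $\Gamma^{\eta y}$ for all pairs and all $y\in[-1,1]$, with weight $\varphi(y)dy$. In the interaction picture $V_\eta$ becomes $-g\Gamma_\eta(t)^\dagger\Gamma_\eta(t)$, and the Dyson series reads

$$U^{(0)\dagger}U_\eta=1+ig\,\Gamma_\eta^\dagger\sum_{k\ge0}(ig\mathcal R_\eta)^k\,\Gamma_\eta,\tag{18}$$

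where $\mathcal R_\eta$ is the part $t>t'$ of $\Gamma_\eta\Gamma_\eta^\dagger$.

The triangle $t>t'$ is tiled by squares in which $t'$ lies in the left half, and $t$ in the right half, of a dyadic subinterval of $\Delta$. Squares of equal size have orthogonal domains and orthogonal ranges, so their sum has the norm of the largest term. Summing Eq. (17) over the sizes gives

$$\|\mathcal R_\eta\|\le C|\Delta|^{1/2},\qquad\|\mathcal R_\eta-\mathcal R_{\eta'}\|\le C\eta^{1/4}\quad(\eta'\le\eta).$$

We choose $\Delta$ so short that $|g|\,\|\mathcal R_\eta\|\le1/2$. Equation (18) then converges as $\eta\to0$, at the rate (16).

It remains to identify the limit. By Eq. (13), $K$ is bounded uniformly in $\eta$ on bounded time intervals, so the restrictions of the wave function to the contact planes also converge. The limit therefore solves the Schrödinger equation with the quadratic form (1). Finite-energy solutions conserve the norm and are thus unique. Equations (13)–(15) pass to the limit by lower semicontinuity.

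## 2 Results

The following statements hold for all $N_\uparrow,N_\downarrow$ and all real $g$. In (A), (C), and (D), the initial state is a ground state of $H(0)$ and $A=[-\ell/2,\ell/2]$, as in Ref. [3]. Constants in (A) and (C) may depend on $\ell$ and $\tau$.

**(A) Local behavior.** For all $\alpha,T$, all $t\ge0$, and $n>1$,

$$S_n(A,t)\le-\frac{n}{n-1}\ln\operatorname{erfc}\frac{N^{3/2}\ell}{2b(t)}.\tag{19}$$

If $\mu>0$, then at all times with $b(t)\ge1$,

$$S_n\asymp\frac1b\quad(n>1),\qquad c\,\frac{\ln2b}{b}\le S_1\le C\,\frac{1+t}{b}.\tag{20}$$

**(B) Freeze-out.** Let $\mu>0$ and take any initial state of finite energy. To every interval $B$, bounded or half-infinite, there corresponds a normalized sequence $\mathbf s^\infty(B)$ such that

$$\big\|\mathbf s(A,t)-\mathbf s^\infty\big(A/u(t)\big)\big\|_2\le C|u(t)|^{-1/11}\tag{21}$$

for all intervals $A$ and all $t\ge0$ with $u(t)\ne0$. The entropies $F_n(B)$ of $\mathbf s^\infty(B)$, $n\ge1$, are bounded uniformly in $B$. Whenever $|u(t)|$ exceeds a fixed constant, and uniformly in $A$,

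$$\big|S_n(A,t)-F_n\big(A/u(t)\big)\big|\le C|u(t)|^{-1/11}\times\begin{cases}1,&n>1,\\1+t,&n=1.\end{cases}\tag{22}$$

**(C) Stability diagram.** Let $\bar S_n(t)$ be the average of $S_n(A,\cdot)$ over $[t,t+\tau]$. For large $t$,

$$\begin{aligned}&\mu>0:&&\bar S_n\asymp te^{-\mu t}\ \ (n>1),\qquad\bar S_1\asymp t^2e^{-\mu t};\\&\mu=0:&&ct^{-12}\le\bar S_n\le C\ln t\ \ (n\ge1).\end{aligned}\tag{23}$$

In particular, for every $\alpha$, $T$, and $n\ge1$,

$$-\lim_{t\to\infty}\frac1t\ln\bar S_n(t)=\mu(\alpha,T).\tag{24}$$

**(D) Interaction effects.** If $\mu>0$, there is a number $\nu>0$, independent of $\ell$, $n$, and $t_0$, such that for $n>1$

$$S_n(A,t_k)=\frac{n}{n-1}\,\frac{\nu\ell}{b(t_k)}\,\big[1+O(\ell)+o(1)\big].\tag{25}$$

Here $O(\ell)$ is uniform in $k$, and $o(1)$ refers to $k\to\infty$. For 1+1 particles, with $z=e^{-2i\phi}\xi^2/b^2$,

$$\nu=\frac{2}{\sqrt\pi}+\frac{2\sqrt2\,g}{\pi}\left[\ln\left|\frac{2}{1+\sqrt{1-z(0)/2}}\right|-\int_0^\infty\frac{dt}{b(t)}\operatorname{Im}\frac{1}{\sqrt{1-z(t)/2}}\right]+o(g).\tag{26}$$

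### 2.1 Crosschecks with the noninteracting gas

For the ground state at $g=0$, Eq. (2) and reflection symmetry identify the limit in (B) as $F_n(B)=S_n(B,0)$. For 1+1 particles one has exactly

$$S_2=-2\ln\big[\operatorname{erf}^2(\ell/2b)+\operatorname{erfc}^2(\ell/2b)\big]\simeq\frac{4\ell}{\sqrt\pi\,b}\qquad(b\to\infty).$$

This agrees with Eqs. (25) and (26), and the bound (19) exceeds it asymptotically by only a factor $\sqrt2$. Equation (25) also has the form found in Ref. [6] for a freely expanding ideal gas.

### 2.2 Local behavior

To prove (A), fix the relative coordinates. The region $A$ is occupied only if $R$ lies in $\bigcup_i(A-r_i)$, a set of length at most $N\ell$. Among sets of that length, the centered interval has the largest Gaussian weight. Equation (11) therefore gives

$$q\le\operatorname{erf}\frac{N^{3/2}\ell}{2b}.\tag{27}$$

Together with Eq. (7), this proves Eq. (19).

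For a lower bound we keep only the event $x_1\in A$ and use Jensen's inequality:

$$q\ge\int_A\frac{dx}{b}\Big\langle G\Big(\frac{x-r_1}{b}\Big)\Big\rangle\ge\frac{\ell}{b}\sqrt{\frac N\pi}\,\exp\Big[-\frac{N}{b^2}\max_{x\in A}\langle(x-r_1)^2\rangle\Big].\tag{28}$$

If $\mu>0$ and $b\ge1$, Eq. (14) gives $\langle r_1^2\rangle\le\langle x_1^2\rangle\le Cb^2$. Hence $q\asymp1/b$ and $1-q\ge c$. Equation (7) now yields all of Eq. (20) except the upper bound on $S_1$.

For that bound we use Eq. (6) with $Z=Ce^{2\mu t}$. If $q\le1/4$, we compare with the spectrum $(1,0,\dots)$, for which $D=2q$. If $q>1/4$, then $b\le C$ and the first inequality in Eq. (6) suffices. Since $\ln b\le C(1+t)$, we obtain at all times

$$S_1\le C(1+t)\min(1,1/b).\tag{29}$$

The trace distance between $\rho_A$ and the vacuum is $q$. Away from the focusing times, a fixed region thus approaches a pure state, and the effective number of states $e^{S_2}$ used in Ref. [3] tends to one. A sustained increase of the entropy is excluded at resonance in the continuum.

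Near each late zero of $u$, however, $b$ passes through 1 and $S_2$ returns to values above a fixed constant. By Eq. (10), these spikes last a time of order $e^{-\mu t}$. Sampling them on a grid is a plausible source of the irregular pattern seen in Ref. [3].

### 2.3 Freeze-out of the entanglement entropy

In this section we prove (B). The idea is that $x_i/u$ is close to the nearly conserved operator $Y_i$. Particles with well-separated $Y_i$ meet only during the brief focusing events, so the evolution almost factorizes across the boundary of $u(t)B$. Comparing the full dynamics with a decoupled one through a cutoff follows Deift and Simon [20].

Fix $B$, a set $I$ of particles, and times $0\le t_a\le t_b\le t_a+T_0$. Let $\Pi_I(t)$ refer to the region $u(t)B$, and set

$$\Lambda=\min\big(|u(t_a)|,|u(t_b)|\big),\qquad\epsilon=\Lambda^{-2/11},\qquad\eta=\Lambda^{-4/11}.$$

We will show that

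$$\big\|\mathbf s(u(t_b)B,t_b)-\mathbf s(u(t_a)B,t_a)\big\|_2\le C\Lambda^{-1/11}.\tag{30}$$

This is trivial for $\Lambda<1$, so we assume $1\le\Lambda\le Ce^{\mu t_a}$.

**Smooth cutoffs.** Let $j_{\rm in}$ be the indicator of the points farther than $2\epsilon$ from the complement of $B$, convolved with $\delta_\epsilon$. Define $j_{\rm out}$ in the same way, with $B$ and its complement exchanged. Their supports are at least $2\epsilon$ apart, and they differ from the sharp indicators only within $3\epsilon$ of the endpoints of $B$. Uniformly in $B$, they obey $\|j'\|_\infty+\|\widehat{j'}\|_1\le C/\epsilon$ and $\|j''\|_\infty\le C/\epsilon^2$, where the hat denotes the Fourier transform. We set

$$J(y)=\prod_{i\in I}j_{\rm in}(y_i)\prod_{i\notin I}j_{\rm out}(y_i).$$

The operator $\sum_iP_i$ commutes with the interaction and is exactly conserved. Since $i[\sum_jP_j,x_i/u]=1$, Eq. (12) bounds the probability density of $x_i/u$ by a constant. Therefore

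$$\big\|[\Pi_I-J(x/u)]\Psi\big\|\le C\epsilon^{1/2}.\tag{31}$$

**Replacing $x/u$ by $Y$.** The operators $Y_\kappa=Y+\kappa P=e^{i\kappa P^2/2}Ye^{-i\kappa P^2/2}$ interpolate between $Y$ at $\kappa=0$ and $x/u$ at $\kappa=v/u$. They satisfy

$$\partial_\kappa J(Y_\kappa)=\nabla J(Y_\kappa)\cdot P-\tfrac i2\nabla^2J(Y_\kappa).$$

For $t\in[t_a,t_b]$ and any normalized $\psi$ with $\|P_i\psi\|\le Ce^{\mu t}$, integration gives

$$\big\|[J(x/u)-J(Y)]\psi\big\|\le C\Big|\frac vu\Big|\Big(\frac{e^{\mu t}}{\epsilon}+\frac1{\epsilon^2}\Big)\le\frac{C}{\epsilon|u|}.\tag{32}$$

**Decoupling.** Let $\psi(t)=U_\eta(t,t_a)\Psi(t_a)$, to which Eq. (32) applies by Eq. (13). Let $V_{\rm cut}$ be the part of $V_\eta$ that couples $I$ to $\bar I$, and let $W_I$ be the regularized propagator with that part removed. It has the product form required in Eq. (4). Since $J(Y)$ is conserved by the noninteracting motion,

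$$\frac{d}{dt}\big[W_I(t_b,t)J(Y)\psi(t)\big]=iW_I(t_b,t)\big([V_\eta,J(Y)]-V_{\rm cut}J(Y)\big)\psi(t).\tag{33}$$

For the commutator, we use the Fourier representation of each factor of $J$ and $\|[V_\eta,e^{ikY_i}]\|\le|k|\,\|[V_\eta,Y_i]\|$. As $\|[V_\eta,Y_i]\|\le C|v|/\eta^2$, we find

$$\|[V_\eta,J(Y)]\|\le\frac{Ce^{-\mu t_a}}{\epsilon\eta^2}.$$

For the other term, the separation of the supports gives $V_{\rm cut}J(x/u)=0$ whenever $\epsilon|u|>1$. Equation (32) and $\|V_{\rm cut}\|\le C/\eta$ then imply

$$\|V_{\rm cut}J(Y)\psi\|\le\frac C\eta\min\Big(1,\frac{1}{\epsilon|u|}\Big).$$

By Eq. (10), the time integral of this bound is at most $C(1+t_a)e^{-\mu t_a}/(\epsilon\eta)$.

We now integrate Eq. (33), remove the regulator with Eq. (16), and apply Eqs. (31) and (32) at both ends. The result is

$$\big\|\Pi_I(t_b)\Psi(t_b)-W_I\,\Pi_I(t_a)\Psi(t_a)\big\|\le C\Big[\epsilon^{1/2}+\frac{1}{\epsilon\Lambda}+\eta^{1/4}+\frac{e^{-\mu t_a}}{\epsilon\eta^2}+\frac{(1+t_a)e^{-\mu t_a}}{\epsilon\eta}\Big].$$

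With our choice of $\epsilon$ and $\eta$, each term is at most $C\Lambda^{-1/11}$. Equation (4) gives Eq. (30).

**The limit.** Between consecutive stroboscopic times, the errors (30) form a geometric series. The Schmidt coefficients therefore converge in $\ell^2$ to a normalized sequence $\mathbf s^\infty(B)$, with error $Ce^{-\mu t_k/11}$. For any other $t$, choose $t_k\in[t,t+T_0]$. Then $|u(t_k)|\ge c|u(t)|$, and one more use of Eq. (30) proves Eq. (21).

To pass to the entropies, we must control the tail of the limiting spectrum. Equations (5), (14), and (21) give, for every $k$,

$$\Big(\sum_{l>r}\lambda_l^\infty\Big)^{1/2}\le Ce^{-\mu t_k/11}+Ce^{\mu t_k}r^{-1/(2N)}.$$

Choosing $e^{\mu t_k}\asymp r^{11/(24N)}$ bounds the tail by $Cr^{-1/(12N)}$, uniformly in $B$. Equation (6) then gives $F_n\le F_1\le C$.

For $n>1$ we have $S_n=\frac{2n}{1-n}\ln\|\mathbf s\|_{2n}$. The norm $\|\mathbf s^\infty\|_{2n}$ is bounded below because $F_n\le C$, and $\|\cdot\|_{2n}\le\|\cdot\|_2$, so Eq. (21) implies Eq. (22). For $n=1$ we use Eq. (6) with $Z=Ce^{2\mu t}$ and $D\le2\|\mathbf s-\mathbf s^\infty\|_2$. This completes the proof of (B).

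In particular, the entanglement entropy between the two halves of the trap converges exponentially fast to a finite constant at stroboscopic times, while the cloud keeps growing.

### 2.4 Stability diagram

We first prove (C) for $\mu>0$. By Eq. (10) and $\big|b-|u|\big|\le Ce^{-\mu t}$, the integrals over the part of $[t,t+\tau]$ where $b\ge1$ satisfy

$$\int\frac{dt'}{b}\asymp te^{-\mu t},\qquad\int\frac{\ln2b}{b}\,dt'\asymp t^2e^{-\mu t}.$$

The remaining times have measure $O(e^{-\mu t})$ and contribute $O(te^{-\mu t})$ by Eq. (29). The first line of Eq. (23) now follows from Eq. (20).

For $\mu=0$, the upper bound follows from Eqs. (6) and (15). For the lower bound, we show that particles must pass through $A$ in every averaging window. Let $K_*=C(1+t)^2$ bound $K$ on $[t,t+\tau]$.

On a unit time interval, Eq. (8) gives $\max|\dot\xi|\le C\max|\xi|$. Since $\operatorname{Im}(\xi^*\dot\xi)=1$, there is a time $t_a\in[t,t+1]$ with $b(t_a)\ge c$. By Eq. (27), $1-q(t_a)\ge c$. Let $w$ solve Eq. (8) with $w(t_a)=0$ and $\dot w(t_a)=-1$. Its next zero $t_b$ lies in the window, and $\dot w(t_b)>0$.

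Take a smooth step function $0\le j\le1$ that vanishes below $\ell/4$ and equals one above $\ell/2$. For signs $\sigma_i=\pm1$, set $J_\sigma=\prod_ij(\sigma_ix_i)$ and $\psi_\sigma=J_\sigma\Psi$. We work with $\eta<\ell/2$, so particles of opposite sign do not interact on the support of $J_\sigma$. Then

$$i\partial_t\psi_\sigma=H_\sigma\psi_\sigma+\nabla\cdot(\Psi\nabla J_\sigma)-\tfrac12\Psi\nabla^2J_\sigma,$$

where $H_\sigma$ retains only the interactions between equal signs. The derivatives of $J_\sigma$ vanish unless $A$ is occupied, so $\Psi\nabla J_\sigma$ and $\Psi\nabla^2J_\sigma$ have norms at most $C\sqrt q$.

The bounded operator $\Theta=\tanh\sum_i\sigma_i(wp_i-\dot wx_i)$ is conserved by $H_\sigma$. It has bounded commutators with the $p_i$, so $\|\nabla(\Theta\psi_\sigma)\|\le CK_*$. One integration by parts gives

$$\Big|\frac{d}{dt'}\langle\psi_\sigma,\Theta\psi_\sigma\rangle\Big|\le CK_*\sqrt{q(t')}.$$

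At $t_a$ we have $\Theta=\tanh\sum_i\sigma_ix_i\ge\tanh(N\ell/4)$ on the support of $J_\sigma$. At $t_b$ we have $\Theta\le0$ there. Integrating, summing over $\sigma$, and letting $\eta\to0$, we obtain

$$c\le1-q(t_a)\le\sum_\sigma\|\psi_\sigma(t_a)\|^2\le CK_*\int_{t_a}^{t_b}\sqrt q\,dt'.$$

Thus $q\ge c/K_*^2$ somewhere in the window. Since $q$ is continuous and $1-q(t_a)\ge c$, there is also a time at which $\min(q,1-q)\ge c/K_*^2$.

This value persists for a controlled time. The quadratic form of $H$ between any two of the states $\Psi(t')$ is bounded by $CK_*^2$. Hence

$$\|\Psi(t')-\Psi(t'')\|^2=2\operatorname{Re}\langle\Psi(t'),\Psi(t')-\Psi(t'')\rangle\le CK_*^2|t'-t''|.$$

Neither $\sqrt q$ nor $\sqrt{1-q}$ can change by more than $\|\Psi(t')-\Psi(t'')\|$. We therefore have $\min(q,1-q)\ge c/K_*^2$ for a time at least $c/K_*^4$. Equation (7) gives $\bar S_n\ge cK_*^{-6}\ge ct^{-12}$, which completes the proof of (C).

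### 2.5 Interaction effects

To prove (D), consider the bounded operator $O(t)=\sum_iG(Y_i-\bar Y)$, where $\bar Y=\sum_iY_i/N$. By Eq. (16) and the commutator estimate of Sec. 2.3, its expectation value changes within one period by at most $C|g|(\eta^{1/4}+e^{-\mu t}\eta^{-2})$. Taking $\eta=e^{-4\mu t/9}$ shows that it has a limit $\nu$, with

$$|\langle O(t)\rangle-\nu|\le C|g|\,e^{-\mu t/9},\tag{34}$$

where $C$ is uniform for bounded $g$.

By Eq. (11), the mean particle number in $A$ is

$$\langle N_A\rangle=\frac\ell b\Big[\sum_i\langle G(r_i/b)\rangle+O(\ell/b)\Big].$$

At stroboscopic times $b/|u|\to1$, and the argument of Eq. (32) with $\epsilon=1$ replaces $r_i/u$ by $Y_i-\bar Y$. Hence $b\langle N_A\rangle/\ell\to\nu$, and Eq. (28) shows that $\nu>0$.

The difference $\langle N_A\rangle-q$ is at most the mean number of pairs in $A$. By Eqs. (12) and (14), a given pair has $|x_i-x_j|\le\ell$ with probability at most $C\ell e^{\mu t_k}/|u(t_k)|\le C\ell$. Given the relative coordinates, $x_i\in A$ has probability at most $C\ell/b$. Thus $0\le\langle N_A\rangle-q\le C\ell^2/b$. Since $\sum_k\lambda_k^n=(1-q)^n+O(q^n)$, Eq. (25) follows.

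For 1+1 particles, the ground state is nondegenerate and analytic in $g$ near zero, and $U$ is analytic by Eq. (18). Equation (34) therefore allows us to calculate $\partial_g\nu$ at $g=0$ by first-order perturbation theory at finite $t$, followed by $t\to\infty$.

In the interaction picture, with $a$ the lowering operator of the relative motion,

$$x_1-x_2=\xi^*a+\xi a^\dagger,\qquad Y_1-Y_2=e^{-i\phi}a+e^{i\phi}a^\dagger,\qquad O=2\sqrt{2/\pi}\,e^{-(Y_1-Y_2)^2/2}.$$

Writing $O$ and the delta function as Fourier integrals gives $\langle0|O|0\rangle=2/\sqrt\pi$ and

$$\mathcal C(t)=\langle0|O\,\delta(x_1-x_2)|0\rangle=\frac{\sqrt2}{\pi b}\Big(1-\frac z2\Big)^{-1/2}=\frac{\sqrt2}{\pi b}\sum_{l\ge0}\binom{2l}{l}\Big(\frac z8\Big)^l.$$

The term $l$ comes from the intermediate state with excitation energy $2l$. The correction to the initial ground state therefore contributes to $\nu$ the amount

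$$2g\,\frac{\sqrt2}{\pi}\operatorname{Re}\sum_{l\ge1}\frac1{2l}\binom{2l}{l}\Big(\frac{z(0)}{8}\Big)^l=\frac{2\sqrt2\,g}{\pi}\ln\left|\frac{2}{1+\sqrt{1-z(0)/2}}\right|.$$

The evolution contributes $-2g\int_0^\infty\operatorname{Im}\mathcal C\,dt$, which converges absolutely because $b\asymp|u|+|v|$. Adding these terms gives Eq. (26).

## 3 Summary and Conclusions

In this work we determined the late-time spatial entanglement of contact-interacting fermions in a periodically modulated harmonic trap. At resonance, the entanglement spectrum of an interval that follows the cloud converges, and its entropies freeze at finite values. This extends the scaling law of Refs. [5,6], in asymptotic form, to every finite coupling and every initial state of finite energy.

For the fixed region studied numerically in Ref. [3], the time-averaged Rényi entropies decay as $te^{-\mu t}$ and the von Neumann entropy as $t^2e^{-\mu t}$. Outside the resonances, any decay is at most polynomial. The stability diagram defined by the entanglement is therefore exactly the classical one, for any particle number and coupling. The interaction changes the amplitude of the signal but not its exponent.

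Our results concern fixed $N$ in the continuum. Apart from Eq. (19), the bounds are not uniform in $g$, so they allow the long interaction-dependent transients found in Ref. [4]. We do not claim that the exponents $1/11$ and $12$ are optimal, and we have no closed form for $F_n$ at finite coupling. Equation (19), which holds at all times, provides a direct test for lattice calculations of that function.
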